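\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Eb}{\bar E}
\newcommand{\NIPn}{NIP$_n$}
\DeclareMathOperator{\RV}{RV}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{fct}{Fact}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

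\begin{document}

\title{Artin-Schreier extensions and the classification of NTP2 henselian valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that TP2 in a henselian valued field can only come from Artin-Schreier extensions, from the residue field or from the value group. Separably tame fields and bounded henselian fields are therefore NTP2 as soon as their residue field is. In particular $\F_q((t^\Q))$ is NTP2, and so are some fields with defect. This proves one direction of a conjecture of Anscombe and Boissonneau and refutes the other. We also remove the henselianity assumption from Boissonneau's theorem on \NIPn{} valued fields.
\end{abstract}

\section{Introduction}

Is the Hahn field $\F_p((t^\Q))$ NTP2? Boissonneau \cite{B1} proved that NTP2 forces the relevant residue fields of a henselian field to have few Artin-Schreier extensions, and raised this field as a test case for the converse. We prove the converse in general. Below, $k$ is the residue field, $\Gamma$ the value group, and $k_0,k_p,v_p$ come from the standard decomposition (Definition \ref{dec}). In characteristic $p$, $k_p$ is the field itself.

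\begin{thm}\label{main}
Let $(K,v)$ be henselian of residue characteristic $p>0$. Then $(K,v)$ is NTP2 iff, in a monster model of its theory,
\begin{enumerate}
\item[(i)] every finite extension of $k_p$ has finitely many Artin-Schreier extensions, and
\item[(ii)] $k$ and $\Gamma$ are NTP2 as definable sets of the valued field.
\end{enumerate}
\end{thm}

In the most important cases, both conditions can be read off the pure residue field. A field is \emph{bounded} if it has finitely many separable extensions of each degree.

\begin{thm}\label{transfer}
Let $(K,v)$ be henselian, with $k$ NTP2 as a pure field. Then $(K,v)$ is NTP2 in each of the following cases:
\begin{enumerate}
\item[(a)] $(K,v)$ is of equicharacteristic, and is trivial or separably tame;
\item[(b)] $(K,v)$ is of mixed characteristic, $v_p$ is finitely ramified, and $(k_p,\bar v)$ satisfies (a);
\item[(c)] $(K,v)$ is of mixed characteristic and $(k_0,\bar v)$ is tame;
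\item[(d)] $K$ is bounded.
\end{enumerate}
Conversely, an NTP2 henselian valued field which is defectless (in equicharacteristic, separably defectless) satisfies (a), (b) or (c).
\end{thm}

So $\F_q((t^\Delta))$ is NTP2 for every $p$-divisible $\Delta$. Anscombe and Boissonneau conjectured that a henselian valued field of positive characteristic is NTP2 iff it is tame with NTP2 residue field \cite[Conj.~5.4]{AB}. Case (a) is the ``if'' direction. The ``only if'' direction fails, even for perfect fields, and the induced structure in (ii) cannot be ignored:

\begin{thm}\label{examples}
There are perfect henselian valued fields of characteristic $p$, with algebraically closed residue field, of each of the following kinds:
\begin{enumerate}
\item NTP2, with an Artin-Schreier defect extension;
\item (for $p$ odd) satisfying condition (i), but with TP2.
\end{enumerate}
\end{thm}

The lifting argument behind the necessity of (i) uses no henselianity. It thus extends the main theorem of \cite{B1}, proved there for $p$-henselian valuations, to all valued fields. Here it is the valued field that is assumed to be \NIPn.

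\begin{thm}\label{nipn}
Let $(K,v)$ be any \NIPn{} valued field. Then either
\begin{enumerate}
\item $(K,v)$ is of equicharacteristic, and is trivial or separably defectless Kaplansky, or
\item $(K,v)$ is of mixed characteristic, $v_p$ is finitely ramified, and $(k_p,\bar v)$ satisfies 1, or
\item $(K,v)$ is of mixed characteristic and $(k_0,\bar v)$ is defectless Kaplansky.
\end{enumerate}
\end{thm}

\subsection{Combinatorial complexity}

A formula $\varphi(x,y)$ has TP2 if there are $(b_{ij})_{i,j<\omega}$ and $m<\omega$ such that each row $\{\varphi(x,b_{ij})\}_j$ is $m$-inconsistent and each path $\{\varphi(x,b_{if(i)})\}_i$ is consistent. An interpretable set $D$ is \emph{NTP2} if no formula implying $x\in D$ has TP2; the parameters may lie anywhere. We use the following results, where $\wp(t)=t^p-t$ and AS stands for Artin-Schreier.

\begin{fct}[{\cite[Thm.~1.1]{B1}, after \cite{KSW,He,CKS}}]\label{AS}
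Let $l$ be an infinite field of characteristic $p$. The formula $x\in y_1\cdots y_n\wp(l)$ has IP$_n$ iff $l$ has an AS-extension. The formula $x-z\in y\wp(l)$ has TP2 iff $l$ has infinitely many.
\end{fct}

\begin{fct}[\cite{K3}]\label{dense}
A non-trivially valued field of characteristic $p$ with finitely many AS-extensions is dense in its perfect hull. In particular its value group is $p$-divisible and its residue field is perfect.
\end{fct}

\begin{fct}[{\cite[Lem.~2.4, Thm.~2.5]{Ch}}]\label{burden}
Work in a countable language. If $D\to D'$ is definable and $D'$ and all fibres are NTP2, then $D$ is NTP2. In particular, TP2 of a theory is witnessed with $x$ a singleton.

Let $e$ be a countable tuple of elements of $B$-definable NTP2 sets, and let $\aleph_1$ many rows $(b_{ij})_j$ be mutually indiscernible over $B$. Then there are $i$ and $e'\equiv_{Bb_{i0}}e$ such that row $i$ is indiscernible over $Be'$.
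\end{fct}

\subsection{Complexity of henselian valued fields}

NIP henselian valued fields were classified by Anscombe and Jahnke \cite{AJ}, and \NIPn{} ones by Boissonneau \cite{B1,B2}. NTP2 transfer was known in equicharacteristic $0$ \cite{Ch} and, in characteristic $p$, for separably algebraically maximal Kaplansky fields (see \cite[\S5]{AB}). In those cases the type of an immediate extension is controlled by NIP formulas, and the method of Chernikov and Hils \cite{CH} applies. This fails in $\F_p((t^\Q))$.

We show instead that types are controlled by leading terms and by the action of the absolute Galois group. Under (i), the possible actions can be counted. This yields invariant measures, which rule out TP2.

The description of types is modelled on that of PAC fields \cite{CDM}. Anscombe and Boissonneau \cite{AB} obtained a related one for tame fields with finite residue field, and Jahnke and Kartas \cite{JK} developed the model theory of perfect henselian fields with defect by other means. Our fixed point argument is a higher rank relative of the results of Ducros \cite{Du} and Temkin \cite[\S3.2]{Te} on forms of discs. The idea of proving NTP2 with measures on the completions of a type is Johnson's \cite{Jo}; see also \cite{CR}.

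\begin{dfn}[Standard decomposition]\label{dec}
In mixed characteristic, let $\Delta_0$ be the least convex subgroup of $\Gamma$ containing $v(p)$, and $\Delta_p$ the largest one avoiding it. The associated coarsenings are $v_0$ and $v_p$, with residue fields $k_0$ and $k_p$. In characteristic $p$, $v_p$ is trivial and $k_p=K$. Valuations induced by $v$ are written $\bar v$.
\end{dfn}

A valued field is \emph{separably tame} if it is henselian with trivial absolute ramification group, and \emph{tame} if it is moreover perfect. For non-trivial valuations of residue characteristic $p$ this means henselian and (separably) defectless, with $\Gamma$ $p$-divisible and $k$ perfect. \emph{Kaplansky} means that $\Gamma$ is $p$-divisible and $k$ has no finite extension of degree divisible by $p$; the condition is empty in residue characteristic $0$. Throughout, $\K$ is a monster model, and ``small'' refers to its saturation.

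\section{\texorpdfstring{\NIPn}{NIPn} fields}

\subsection{Lifting}

Instead of lifting roots of AS polynomials, we lift approximate roots.

\begin{lem}\label{lift}
Let $(K,v)$ be any valued field of residue characteristic $p$, and let $l/k_p$ be finite. If $(K,v)$ is \NIPn, then $l$ is finite or AS-closed. If $(K,v)$ is NTP2, then $l$ has finitely many AS-extensions.
\end{lem}

\begin{proof}
In characteristic $p$, $l$ is interpretable and Fact \ref{AS} applies. In mixed characteristic we may assume that $l/k_p$ is separable. Lift the minimal polynomial of a generator to a monic $g\in\cO_{v_p}[X]$. Then $R=\cO_{v_p}[X]/(g)$ is a valuation ring of $L=K[X]/(g)$, with residue field $l$ and maximal ideal $\sqrt{pR}$. Interpret $L$ in $K$ using the power basis. Let $S\subset L$ be the definable set of elements all of whose coordinates $c$ satisfy $2v(c)\geq v(p)$. Then $pR\subset S\subset\sqrt{pR}$. Put
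\[\theta(x,y):\quad \exists t\in L\ \ x-y\wp(t)\in S.\]
We claim that, for $x\in R$ and $y\in R^\times$, $\theta(x,y)$ holds iff $\bar x\in\bar y\wp(l)$. A witness $t$ is integral over $R$, so it can be reduced. Conversely, suppose $\varepsilon=x/y-\wp(t)\in\sqrt{pR}$. Replacing $t$ by $t-\varepsilon$ replaces $\varepsilon$ by $\varepsilon^p$ modulo $pR$. After finitely many steps $\varepsilon\in pR$, which proves the claim.

So finite IP$_n$-patterns from Fact \ref{AS}, in which we may take all $y_i\neq0$, lift to patterns for $\theta(x,y_1\cdots y_n)$. Given a finite TP2-pattern, multiply its parameters and the realizations of its paths by a common scalar, so that these realizations have $\bar v$-integral coordinates. It then lifts to a pattern for the formula ``$\theta(x-z,y)$ and $x$ has coordinates in $\cO_v$''.
\end{proof}

\subsection{\texorpdfstring{\NIPn}{NIPn} valued fields}

\begin{lem}\label{infram}
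Let $\K$ be of mixed characteristic, not necessarily henselian. Suppose that $v_p$ is not finitely ramified and that $k_p$ has finitely many AS-extensions. Then $(k_0,v_p)$ is maximal with value group $\mathbb R$, $\Delta_p\neq0$, and $k_p$ is perfect.
\end{lem}

\begin{proof}
The first assertion is \cite[Thm.~1.13]{AK}, and $\Delta_p\neq0$ by saturation. Let $x\in\cO_{v_p}$. By Fact \ref{dense}, the definable set $\{\delta:\exists y\ v(x-y^p)\geq\delta\}$ contains $\Delta_p=\bigcap_r\{\delta:r|\delta|<v(p)\}$. By compactness it contains one of the sets in this intersection, and hence some $\delta>\Delta_p$. So the residue of $x$ in $k_p$ is a $p$-th power.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nipn}]
We follow \cite[\S3]{AJ}, using Lemma \ref{lift} in place of Shelah's expansion. Let the residue characteristic be $p>0$. If $\bar v$ is non-trivial on $k_p$, then by Lemma \ref{lift} and Sylow's theorem $k_p$ has no separable extension of degree divisible by $p$. Hence $(k_p,\bar v)$ is separably defectless Kaplansky, by the proof of \cite[Prop.~3.1]{AJ}. This gives cases 1 and 2.

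If $v_p$ is not finitely ramified, the same holds in $\K$ \cite[Lem.~2.6]{AJ}. There, by Lemma \ref{infram}, $(k_0,\bar v)$ is a composition of two defectless valuations and is Kaplansky. Equivalently, $v$ is defectless, $[0,v(p)]\subset p\Gamma$, and $k$ has no finite extension of degree divisible by $p$. These conditions are first-order \cite[Lem.~2.4]{AJ}, so they hold in $K$.
\end{proof}

\section{Perfect henselian fields}\label{perfect}

In this section $\K$ is henselian, non-trivially valued, of residue characteristic $p$, and \emph{$(\K,v_p)$ is tame}. In characteristic $p$ the last condition only says that $\K$ is perfect. It follows that $\Gamma$ is $p$-divisible and that $Lv_p$ is perfect for every finite $L/\K$.

Let $U=\K^{\alg}$, with valuation ring $\cO$, maximal ideal $\m$ and residue field $k_U$. Let $G=\Gal(U/\K)$, and write $G_L=\Gal(U/L)$. Finite extensions of $\K$ are interpretable, hence saturated, but $U$ need not be. The letter $\Eb$ always denotes a small, algebraically closed, $G$-stable subfield of $U$.

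We write $\rv\colon F^\times\to\RV(F)=F^\times/(1+\m_F)$. An \emph{automorphism} of $\RV(F)$ is a group automorphism which preserves the order of values and restricts to an automorphism of the residue field. By ramification theory, every automorphism of $\RV(F^{\alg})$ over $\RV(F)$ is induced by a valued field automorphism of $F^{\alg}$ over $F$. Combined with the conjugacy of extensions of a valuation, this gives:

\begin{fct}\label{ext}
Let $\rho$ be an automorphism of $\RV(U)$ and let $F\subset U$. An embedding $\varphi\colon F\to U$ with $\rv\circ\varphi=\rho\circ\rv$ extends to an embedding of $F^{\alg}$ with the same property.
\end{fct}

\subsection{Averaging}

For a prime ideal $\p$ of $\cO$, let $v_\p$ be the coarsening with maximal ideal $\p$. Its ramification group is the normal pro-$p$ subgroup
\[P_\p=\{\sigma\in G:\sigma x/x\in1+\p\text{ for all }x\in U^\times\}.\]
Put $P=P_\m$. The maximal ideal of $v_p$ is $\n=\sqrt{p\cO}$, and $P_\n=1$.

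For $L/\K$ finite Galois, $P_\p$ maps onto the corresponding group $P_\p(L)\leq\Gal(L/\K)$. For each $\sigma\neq1$ in $P(L)$ there is a least prime $\p$ with $\sigma\in P_\p(L)$. We list these primes as $\p_1\subsetneq\dots\subsetneq\p_r$ and call them the \emph{jumps} of $L$. They strictly contain $\n$. Put $P_0=1$ and $P_i=P_{\p_i}(L)$, so that $P_r=P(L)$.

\begin{lem}\label{jumps}
Each $\p_i\cap L$ is definable.
\end{lem}

\begin{proof}
For a suitable $\sigma$, it is the radical of the definable ideal $J$ of $\cO_L$ generated by the elements $\sigma x/x-1$, $x\in L^\times$. Take such a generator outside $\n$. Since $\sigma$ has $p$-power order and $\Gamma$ is $p$-divisible, $L$ and $L^\sigma$ have the same value group, so we may take $x$ to be a unit. Choose $y\in L$ with $y^p\equiv x$ modulo $\n$. Then $(\sigma y-y)^p\equiv\sigma x-x$, so $v(\sigma y/y-1)=v(\sigma x/x-1)/p$. Hence $J$ is radical.
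\end{proof}

\begin{lem}\label{dedekind}
Let $Q$ be a finite group of automorphisms of a valued field $L'$, with trivial ramification group. Let $(b_\sigma)_{\sigma\in Q}$ be units of a valued extension of $L'$. Then some $\lambda\in L'^\times$ satisfies $v(\sum b_\sigma\sigma\lambda)=v(\lambda)$. In particular, some unit of $L'$ has $Q$-trace $1$.
\end{lem}

\begin{proof}
The characters sending $\lambda$ to the residue of $\sigma\lambda/\lambda$ are pairwise distinct, hence linearly independent. For the last assertion, take $b_\sigma=1$ and divide $\lambda$ by its trace.
\end{proof}

\begin{lem}\label{average}
Let $G$ act semilinearly on a $U$-vector space $V$, and let $M\subset V$ be a $G$-stable $\cO$-submodule. Let $y\in V$ be fixed by $G_L$, and suppose that $\sigma y-y\in\p_iM$ for all $i$ and all $\sigma\in P_i$. Then some element of $y+\m M$ is fixed by $G_L$ and by $P(L)$.
\end{lem}

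\begin{proof}
Starting from $y_0=y$, we construct $y_i\in y+\p_iM$ fixed by $G_L$ and $P_i$. Given $y_{i-1}$, choose $\mu\in\p_i\setminus\n$ with $\sigma y_{i-1}-y_{i-1}\in\mu M$ for all $\sigma\in P_i$. Let $\q$ be the largest prime avoiding $\mu$. Then $\n\subset\q\subsetneq\p_i$, so $P_\q(L)\subset P_{i-1}$.

Apply Lemma \ref{dedekind} to $v_\q$ and the action of $Q=P_i/P_{i-1}$ on $L'=L^{P_{i-1}}$. We get $\lambda\in L'$ with $\Tr_Q\lambda=1$ and $|v(\lambda)|\leq sv(\mu)$ for some integer $s$. Choose $\lambda'\in L'$ with $\lambda'^{p^e}\equiv\lambda$ modulo $\n$. Then $\Tr_Q\lambda'\equiv1$ modulo $\n$. Replacing $\lambda$ by $\lambda'/\Tr_Q\lambda'$ for large $e$, we may assume $|v(\lambda)|\leq v(\mu)/2$, so that $\lambda\mu\in\p_i$. Now take
\[y_i=\sum_{\sigma\in Q}\sigma(\lambda y_{i-1})=y_{i-1}+\sum_{\sigma\in Q}\sigma(\lambda)(\sigma y_{i-1}-y_{i-1}).\qedhere\]
\end{proof}

\subsection{Discs}

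Let $F\subset U$ be the henselization of a function field in one variable over $\Eb$. Call $z\in F$ a \emph{coordinate} if $F/\Eb(z)^h$ is finite and unramified. Since $\Eb$ is algebraically closed, Kuhlmann's generalized stability theorem and henselian rationality theorem give:

\begin{fct}[{\cite[Thm.~1.3]{K1}, \cite[Thm.~1.2]{K2}}]
$F$ has a coordinate.
\end{fct}

Let $A$ be the henselization of $\cO[T]$ at $(\m,T)$, and let $A_U=A\otimes_\cO U$. We think of $A$ as a ring of functions on the open unit disc. It is strictly henselian, and $A/\m A$ is a discrete valuation ring with uniformizer $T$. For $h\in\m_A$, let $e_h$ be the local $\cO$-endomorphism of $A$ sending $T$ to $h$.

Every non-zero $f\in A$ has the form $\mu g$ with $\mu\in\cO$ and $g\in A\setminus\m A$. Indeed, the localization of $A$ at $\m A$ is ind-\'etale over the Gauss valuation ring, so it is a valuation ring with value group $vU$. Thus $hf=\mu g'$ with $h,g'\notin\m A$. By \cite[11.3.7]{EGA}, $A/hA$ is flat over $\cO$, so $h$ is not a zero divisor modulo $\mu$. Hence $f\in\mu A$, and $f/\mu\notin\m A$.

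Call $\pi\in U^\times$ a \emph{radius} for the coordinate $z$ if $v(\pi)\geq v(z-c)$ for all $c\in\Eb$. The substitution $z\mapsto z+\pi T$ sends each $z-c$ into $(z-c)(1+TA)$. So it gives a local homomorphism $\cO_{\Eb(z)}\to A$. This extends uniquely to a local homomorphism $\cO_F\to A$ inducing the inclusion of residue fields. As $vF=v\Eb(z)$, we obtain an $\Eb$-embedding
\[j_\pi\colon F\to A_U,\qquad j_\pi(x)\in x(1+TA)\quad\text{for all }x\in F.\]
The coefficient of $T$ in $j_\pi(x)$ is $\pi\,dx/dz$. For the same reason as above, we have uniqueness:
\begin{itemize}
\item[$(\dagger)$] Two $\Eb$-embeddings $F\to A_U$ which send every $x$ into $x(1+\m_A)$, and which agree on some coordinate, are equal.
\end{itemize}

\begin{lem}\label{change}
If $y$ is a coordinate with $v(dy/dz)=0$, then $j_\pi(y)\in y+\pi TA$.
\end{lem}

\begin{proof}
Write $j_\pi(y)=y+\mu g$ with $\mu\in U^\times$ and $g\in TA\setminus\m A$. For $c\in\Eb$ we have $\mu g=j_\pi(y-c)-(y-c)\in(y-c)A$, so $\mu$ is a radius for $y$. Let $j'$ be the embedding attached to $y$ and $\mu$. By $(\dagger)$, $j_\pi=e_g\circ j'$.

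Write $j'(z)=z+\mu'g'$ with $g'\in TA\setminus\m A$. Then $\pi T=\mu'e_g(g')$. In $A/\m A$, the order of $e_g(g')$ is the product of the orders of $g$ and $g'$, so it is finite. Hence $v(\mu')=v(\pi)$ and both orders are $1$. Comparing the coefficients of $T$ in $j_\pi(y)$ now gives $v(\mu)=v(\pi)$.
\end{proof}

\begin{dfn}
Let $\Omega\subset U$ be algebraically closed, of transcendence degree $1$ over $\Eb$. Consider an action $*$ of $G$ on the field $\Omega$, with open stabilizers, extending the natural action on $\Eb$. It is \emph{admissible} if, for all $x\in\Omega^\times$,
\begin{enumerate}
\item[(A1)] $\rv(\sigma*x)=\rv(\sigma x)$ for all $\sigma\in G$, and
\item[(A2)] $(\sigma*x)/x\in1+\p$ for all primes $\p$ and all $\sigma\in P_\p$.
\end{enumerate}
A \emph{realization} of $*$ is an $\Eb$-embedding $\iota\colon\Omega\to U$ such that $\rv(\iota x)=\rv(x)$ and $\iota(\sigma*x)=\sigma(\iota x)$ for all $x$ and $\sigma$.
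\end{dfn}

\begin{prop}\label{realize}
Every admissible action has a realization.
\end{prop}

\begin{proof}
Each $\iota x$ has to lie in a prescribed finite extension of $\K$, namely the fixed field of the stabilizer of $x$. So the requirements form a small partial type. By saturation, it is enough to define $\iota$ on each $*$-stable subfield $F\subset\Omega$ of the kind above.

Fix a coordinate $z$ of $F$. Each $\sigma*z$ is a coordinate too. Put $a_\sigma=d(\sigma*z)/dz$. By the chain rule, $\sigma\mapsto v(a_\sigma)$ is a homomorphism. Its image is finite, so $v(a_\sigma)=0$.

\emph{Step 1: choosing a disc.} Let $L/\K$ be finite Galois, containing all $\sigma*z$, and such that $G_L$ fixes $z$ under $*$. By (A1) applied to $z-c$, there is $\delta\in vL$ with
\[v(z-c)<\delta\leq v(\sigma*z-\sigma z)\qquad(c\in\Eb,\ \sigma\in G).\]
(If the right-hand side is always infinite, use saturation.) Among $\m$ and the jumps of $L$, let $\p$ be the least prime such that $\delta-v(z-c)\in v(\p)$ for all $c\in\Eb$. By Lemma \ref{jumps}, $p$-divisibility and saturation, there is $\beta\in\p\cap L$ with $2v(\beta)\leq\delta-v(z-c)$ for all $c$. Choose $\pi\in L$ of value $\delta-v(\beta)$.

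Both $\pi$ and $\pi/\beta$ are radii for $z$, and $j:=j_\pi=e_{\beta T}\circ j_{\pi/\beta}$. Lemma \ref{change}, applied to $\pi/\beta$, gives $j(\sigma*z)\in\sigma*z+\pi(a_\sigma T+\beta A)$. Therefore
\begin{equation}\label{linear}
T_\sigma:=\frac{j(\sigma*z)-\sigma z}{\sigma\pi}\in b_\sigma T+\beta A,\qquad b_\sigma:=\frac{a_\sigma\pi}{\sigma\pi}\in\cO^\times.
\end{equation}

\emph{Step 2: the action on the disc.} Let $\tilde\sigma$ be the local endomorphism of $A$ which acts as $\sigma$ on $\cO$ and sends $T$ to $T_\sigma$. Then $\tilde\sigma(j(z))=j(\sigma*z)$. By (A1), we may apply $(\dagger)$ to $j$ and $x\mapsto\tilde\sigma j(\sigma^{-1}*x)$. This gives $\tilde\sigma(j(x))=j(\sigma*x)$ for all $x\in F$. Since $T=(j(z)-z)/\pi$, it follows that $\sigma\mapsto\tilde\sigma$ is an action of $G$ on $A$. The subgroup $G_L$ fixes $T$.

We claim that $T_\sigma-T\in\p_iA$ for every jump $\p_i$ and every $\sigma\in P_{\p_i}$.

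Suppose first that $\p_i\supset\p$. The group $P_{\p_i}$ acts trivially on $\cO/\p_i$. So by \eqref{linear}, $\sigma\mapsto b_\sigma$ is a homomorphism from the $p$-group $P_i$ to the units of $\cO/\p_i$. This ring is a domain of characteristic $p$, so the homomorphism is trivial, as required.

Suppose now that $\p_i\subsetneq\p$. By minimality of $\p$, some $c\in\Eb$ satisfies $\delta-v(z-c)\notin v(\p_i)$, and then $(z-c)\p_i=\pi\p_i$. By (A2) we can write $\sigma*(z-c)=(z-c)(1+m_1)$ and $\sigma(z-c)=(z-c)(1+m_2)$ with $m_1,m_2\in\p_i$. Since $j(m_1)\in m_1A$,
\[j(\sigma*z)-\sigma z=(z-c+\pi T)(1+j(m_1))-(z-c)(1+m_2)\in\pi T+\pi\p_iA.\]
As $\sigma\pi/\pi\in1+\p_i$, the claim follows.

\emph{Step 3: a fixed point.} Lemma \ref{average} gives $T'\in T+\m A$ fixed by $G_L$ and $P(L)$. Let $\sigma$ run through representatives of $Q=\Gal(L/\K)/P(L)$. By Lemma \ref{dedekind}, choose $\lambda\in L^{P(L)}$ with $v(\sum b_\sigma\sigma\lambda)=v(\lambda)$. The element $T''=\sum\tilde\sigma(\lambda T')$ of $A_U$ is fixed by $G$. By \eqref{linear}, $T''/\lambda\in\cO^\times T+\m A$.

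By Hensel's lemma, there is exactly one local $\cO$-homomorphism $\mathrm{ev}\colon A\to\cO$ killing $T''/\lambda$. By uniqueness, $\sigma\circ\mathrm{ev}\circ\tilde\sigma^{-1}=\mathrm{ev}$ for all $\sigma\in G$. So $\iota=\mathrm{ev}\circ j$ is equivariant, and $\iota x\in x(1+\m)$ for all $x$.
\end{proof}

\subsection{Types}

A \emph{symmetry} is a pair $(\rho,\theta)$, where $\rho$ is an automorphism of $\RV(U)$ and $\theta$ is an automorphism of the profinite group $G$, such that $\rho\circ\sigma=\theta(\sigma)\circ\rho$ on $\RV(U)$ and $\theta(P_\p)=P_{\rho\p}$ for all $\p$. Here $\rho$ acts on primes through the value group. An isomorphism $\varphi\colon\Eb\to\Eb'$ is \emph{compatible} with the symmetry if $\rv\circ\varphi=\rho\circ\rv$ and $\varphi\circ\sigma=\theta(\sigma)\circ\varphi$ for all $\sigma\in G$.

\begin{prop}\label{types}
The isomorphisms compatible with a given symmetry form a back-and-forth system on $\K$. In particular, each of them is elementary on $\Eb\cap\K$.
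\end{prop}

\begin{proof}
Let $\varphi$ be compatible and let $b\in\K\setminus\Eb$. The balls
\[B_c=\{x\in U:\rv(x-\varphi c)=\rho\rv(b-c)\}\qquad(c\in\Eb)\]
are nested, because $\rho$ respects values and the addition of residues. We show that each of them meets $\K$.

Pick $\pi$ with $\rv(\pi)=\rho\rv(b-c)$ and put $y=\varphi c+\pi$, so that $B_c=y+\pi\m$. For $\sigma\in G$ and $\sigma'=\theta(\sigma)$, we have
\[\sigma'y-y=\varphi(\sigma c-c)+\sigma'\pi-\pi,\qquad 0=(\sigma c-c)+\sigma(b-c)-(b-c).\]
The leading terms of the two right-hand sides correspond under $\rho$, so $\sigma'y-y\in\pi\m$. If $\sigma\in P_\p$, then $\sigma c-c\in(b-c)\p$, so $\sigma'y-y\in\pi\cdot\rho\p$. Lemma \ref{average}, with $M=\pi\cO$ and $L\ni y$, gives $y'\in B_c\cap L^{P(L)}$. Take a unit $\lambda\in L^{P(L)}$ of trace $1$ over $\K$. Then $\Tr(\lambda y')\in B_c\cap\K$.

By saturation, some $b_1\in\K$ lies in every $B_c$. Since polynomials over $\Eb$ split, $b\mapsto b_1$ extends $\varphi$ to an embedding $\varphi_1$ of $\Eb(b)$ with $\rv\circ\varphi_1=\rho\circ\rv$. Extend it to $\Omega=\Eb(b)^{\alg}$ by Fact \ref{ext}. The rule $\theta(\sigma)*\varphi_1(x)=\varphi_1(\sigma x)$ defines an admissible action on $\varphi_1(\Omega)$ over $\Eb'$. If $\iota$ realizes it, then $\iota\circ\varphi_1$ is a compatible extension of $\varphi$ to $\Omega$. It sends $b$ into $U^G=\K$. The other direction is the same, using $(\rho^{-1},\theta^{-1})$.
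\end{proof}

\begin{lem}\label{perturb}
Let $B\subset\K$ be a small subfield and let $t$ be a small tuple from $\K$, algebraically independent over $B$. Let $w$ be a coarsening of $v$ which is trivial on $\Omega=B(t)^{\alg}$. If $t'\in\K$ and $w(t'-t)>0$ coordinatewise, there is a unique $B$-embedding $\iota\colon\Omega\to U$ with $\iota t=t'$ and $w(\iota y-y)>0$ for all $y$. It is elementary on $\Omega\cap\K$.

In particular, if $t$ is finite, every formula over $B$ satisfied by $t$ holds on a neighbourhood of $t$.
\end{lem}

\begin{proof}
The residue map of $w$ sends $\Omega$ and $B(t')^{\alg}$ isomorphically onto the same field, and this defines $\iota$. It preserves $\rv$, and it commutes with $G$ by uniqueness. Apply Proposition \ref{types} with the trivial symmetry. For the last assertion, let $w$ correspond to the convex hull of $v\Omega$ and use compactness.
\end{proof}

\subsection{Measures}

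For a small relatively algebraically closed subfield $E\subset\K$ and $a\in\K\setminus E$, put
\[X(a,E)=\{x\in\K: v(x-a)>v(a-c)\text{ for all }c\in E^{\alg}\}.\]
A \emph{good measure} on $X=X(a,E)$ is a finitely additive probability measure on the traces on $X$ of $E$-definable sets, which is positive on non-empty traces and invariant under all automorphisms of $\K$ that stabilize $E$ and $X$.

\begin{prop}\label{measure}
If condition (i) holds, every $X(a,E)$ carries a good measure.
\end{prop}

\begin{proof}
Let $\Eb=E^{\alg}$ and $\Omega=E(a)^{\alg}$. Let $\cG$ be the group of valued field automorphisms of $\Omega$ over $E(a)$, and let $s_0\colon G\to\cG$ be the restriction map. Put
\[N_\p=\{\tau\in\cG:\tau|_{\Eb}=\mathrm{id},\ \tau x/x\in1+\p\text{ for all }x\in\Omega^\times\},\qquad N=N_\m.\]
These are normal pro-$p$ subgroups of $\cG$. Let $Z$ be the set of admissible actions on $\Omega$ fixing $a$. These are exactly the maps $\sigma\mapsto c(\sigma)s_0(\sigma)$, where $c\colon G\to N$ is a continuous cocycle with $c(P_\p)\subset N_\p$ for all $\p$.

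Let $Q$ run through the quotients of $N$ by open subgroups that are normal in $\cG$. Let $Q_\p$ be the image of $N_\p$ in $Q$, and let $Z_Q$ be the set of continuous cocycles $c\colon G\to Q$ with $c(P_\p)\subset Q_\p$ for all $\p$. Then $Z=\varprojlim Z_Q$.

\emph{Step 1: the sets $Z_Q$ are finite, and each transition map is onto, with fibres of equal size.} By induction, it suffices to treat $Z_Q\to Z_{Q/M}$ for a minimal non-trivial $\cG$-stable subgroup $M\leq Q$. Such an $M$ is central in $Q$ and elementary abelian.

The inertia group of $v_p$ has order prime to $p$. So (i) says that $\Hom(G',\F_p)$ is finite for every open $G'\leq G$, and therefore $Z^1(G,M)$ is finite. Thus a cocycle $\bar c\in Z_{Q/M}$ has finitely many lifts to $Q$. Those in $Z_Q$, if there are any, form a torsor under
\[\{d\in Z^1(G,M):d(P_\p)\subset Q_\p\text{ for all }\p\}.\]
This group does not depend on $\bar c$. It remains to find one lift in $Z_Q$.

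If $M\subset Q_\p$, every lift satisfies the condition at $\p$. Let $\q$ be any other prime, so that $M\cap Q_\q=1$; the zero ideal is one of these. The group $P_\q$ acts trivially on $Q/Q_\q$, since $[s_0(P_\q),N]\subset N_\q$. Hence the image of $\bar c$ in $Q/Q_\q M$ is a cocycle of $G/P_\q$.

Now $G/P_\q$ has $p$-cohomological dimension at most $1$. Indeed, it is an extension of the absolute Galois group of a field of characteristic $p$ by a group of order prime to $p$. (If $\q\subset\n$, use $P_\q=P_\n$.) So our cocycle lifts to a cocycle $G/P_\q\to Q/Q_\q$. Since
\[Q=Q/M\times_{Q/Q_\q M}Q/Q_\q,\]
we obtain a lift $c$ of $\bar c$ with $c(P_\q)\subset Q_\q$. Any such lift also satisfies $c(P_\p)\subset Q_\q\cap Q_\p M=Q_\p$ for all $\p\subset\q$. The primes form a chain and there are finitely many lifts, so one lift works for all $\q$.

\emph{Step 2: from actions to types.} For $s\in Z$, choose a realization $\iota$ by Proposition \ref{realize}. Then $\iota a\in X$. By Proposition \ref{types}, the type $t(s)$ of $\iota a$ over $E$ does not depend on $\iota$.

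Every $x\in X$ arises in this way. The $\Eb$-embedding $a\mapsto x$ preserves $\rv$, so by Fact \ref{ext} it extends to an $\rv$-preserving embedding $\iota$ of $\Omega$. This $\iota$ realizes the admissible action $\sigma\mapsto\iota^{-1}\sigma\iota$.

The map $t$ is continuous. Suppose that every neighbourhood of $s$ contains some $s'$ with $\psi\in t(s')$. Any finitely many of the requirements for a realization of $s$ are met by the realizations of all $s'$ close enough to $s$. By saturation, $s$ has a realization with $\psi(\iota a)$. So $\{s:\psi\in t(s)\}$ is closed, and so is its complement.

\emph{Step 3.} By Step 1, the uniform measures on the sets $Z_Q$ define a measure on $Z$ with full support. Push it forward along $t$. The result is positive on non-empty traces. It does not depend on the choice of $a$ in $X$, because the embeddings $\iota$ of Step 2 transport the whole construction. So it depends only on $E$ and $X$, and it is invariant.
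\end{proof}

\section{NTP2 fields}

\subsection{A criterion}

For a coarsening $u$ of $v$, define $X^u(a,E)$ and good measures on it as above, with $u$ in place of $v$.

\begin{prop}\label{criterion}
Let $\K$ be perfect and henselian, and let $u$ be a coarsening of $v$ invariant under all automorphisms of $\K$. Suppose that:
\begin{enumerate}
\item for each finite $L/\K$, the classes $\rv_u(x)$, $x\in L^\times$, are coded by countable tuples from NTP2 sets, over the parameters defining $L$;
\item every $X^u(a,E)$ carries a good measure.
\end{enumerate}
Then $\K$ is NTP2.
\end{prop}

\begin{proof}
Suppose that $\varphi(x,y)$ has TP2, with $x$ a singleton. Take a pattern with $\aleph_1$ mutually indiscernible rows. Arrange that row $i$ consists of $I_i=(b_{ij})_{j\in\Z}$ followed by an infinite tail $J_i$. Let $a$ satisfy $\varphi(x,b_{i0})$ for all $i$.

It suffices to find $i$, a field $E\supset I_i$, an element $a'\models\varphi(x,b_{i0})$, and an automorphism $\alpha$ which shifts $I_i$ by one and stabilizes $E$ and $X=X^u(a',E)$. For then the sets $\varphi(X,b_{ij})$, $j\in\Z$, all have the same positive measure, so they are not $m$-inconsistent for any $m$.

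Since $\K$ is perfect, an automorphism fixing a relatively algebraically closed subfield $B$ extends to one of $U=\K^{\alg}$ fixing $B^{\alg}$. We always use such extensions. Let $D_i\subset U$ be the algebraically closed field generated by row $i$, and $C_i$ the one generated by all other rows. Row $i$ is indiscernible over $C_i\cap\K$, so $a\notin C_i$.

\emph{Case 1: for some $i$, for every $c\in D_i$ there is $c'\in C_i$ with $u(a-c')>u(a-c)$.} Take $a'=a$ and $E=D_i\cap\K$, and let $\alpha$ shift $I_i$ while fixing $J_i$ and $C_i$. The set $X$ is cut out by the balls $B_c=\{x:u(x-a)>u(a-c)\}$, $c\in D_i$. Given $c$, choose $c'\in C_i$ closer to $a$ than both $c$ and $\alpha c$. Then $B_c=\{x:u(x-c')>u(c'-c)\}$, and likewise for $\alpha c$. So $\alpha B_c=B_{\alpha c}$, and $\alpha X=X$.

\emph{Case 2: for every $i$, some $c_i\in D_i$ is at least as close to $a$ as every element of $C_i$.} Put $c=c_1$. It is at least as close to $a$ as $c_0$, hence as every element of $C_0$. So the ball $\{x\in U:\rv_u(x-c)=\rv_u(a-c)\}$ misses $C_0$.

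Let $e$ code $\rv_u(a-c)$. Let $B$ be the relatively algebraically closed subfield of $\K$ generated by row $1$ and the tails $J_i$, $i\geq2$. By Fact \ref{burden}, there are $i\geq2$ and $(a',e')\equiv_{Bb_{i0}}(a,e)$ such that $I_i$ is indiscernible over $Be'$. Let $\alpha$ shift $I_i$ and fix $Be'$. The ball
\[Y=\{x\in U:\rv_u(x-c)=\rv_u(a'-c)\}\]
is $\alpha$-stable and misses $B^{\alg}$. Let $E$ be the relatively algebraically closed subfield generated by row $1$ and $I_i$. We show that $Y$ misses $E^{\alg}$. Then $X^u(a',E)=Y\cap\K$, and we are done.

Suppose that $Y$ contains a root of a non-zero polynomial $f(Z,b_S)$. Here $b_S$ is a finite block of $I_i$, and $f$ has coefficients in the field generated by row $1$. For any block $S'$ of the same length in row $i$, let $\Sigma(S')$ be the finite set of the classes $\rv_u(d-c)$, where $d$ is a root of $f(Z,b_{S'})$. For $S_1<\dots<S_r$, the size of $\Sigma(S_1)\cap\dots\cap\Sigma(S_r)$ depends only on $r$, by indiscernibility. It is therefore eventually constant. So, for large $r$, this intersection is contained in $\Sigma(S')$ for every later block $S'$.

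Applying powers of $\alpha$, we see that $\rv_u(a'-c)$ lies in $\Sigma(S')$ for all translates $S'$ of $S$ in $I_i$. Hence it also does for a block $S'$ in $J_i$. Then $Y$ meets $B^{\alg}$, a contradiction.
\end{proof}

\begin{prop}\label{core}
If $\K$ is as in Section \ref{perfect} and satisfies (i) and (ii), then $\K$ is NTP2.
\end{prop}

\begin{proof}
Let $L/\K$ be finite. Then $vL$ embeds definably in $\Gamma$, and the fibres of $\RV(L)\to vL$ embed definably in a power of $k$. So $\RV(L)$ is NTP2 by Fact \ref{burden}. Apply Propositions \ref{measure} and \ref{criterion} with $u=v$.
\end{proof}

The criterion also gives the following form of the transfer in characteristic $0$; compare \cite{Ch,CH}.

\begin{prop}\label{compose}
Let $\K$ be henselian of characteristic $0$. Let $w$ be a $\emptyset$-definable coarsening of $v$ which is of residue characteristic $0$ or finitely ramified. If $(\K w,\bar v)$ is NTP2, so is $\K$.
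\end{prop}

\begin{proof}
In $(\K,w)$, the residue field and the value group are stably embedded and orthogonal, and are pure up to parameters. This is classical in residue characteristic $0$; see \cite[\S6]{ADJ} for the finitely ramified case. As usual, it persists when $\bar v$ is added to the residue field, since automorphisms of these two sorts over a suitable small set lift. Ordered abelian groups are NIP \cite{GS}. So $\K w$ and $w\K$ are NTP2 sets of $(\K,v)$.

In the first case take $u=w$; condition 1 of the criterion holds as in Proposition \ref{core}. In the second take $u=v_0$. Then $\rv_u(x)$ is coded by the classes of $x$ in the groups $L^\times/(1+p^r\m_w)$, $r<\omega$. These are NTP2 by Fact \ref{burden}, since $\cO_w/p^r\m_w$, computed in $L$, has a finite filtration with quotients $Lw$.

If $x,x'\in X^u(a,E)$ and $0\neq f\in E[Z]$, then $f(x)/f(x')\in1+\m_u\subset1+r\m_v$ for all integers $r>0$. Field quantifiers are eliminated relative to the sorts $\K^\times/(1+r\m_v)$ \cite[Prop.~4.3]{Fl}. So $x\equiv_Ex'$, and the Dirac measure is good.
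\end{proof}

\subsection{Imperfect fields}

In this subsection $\K$ is henselian, non-trivially valued, of characteristic $p$, and dense in its perfect hull $\K'$. Let $\PP\succ\K'$ be a monster model. Section \ref{perfect} applies to $\PP$.

\begin{lem}\label{trace}
For every formula $\psi(y)$, the set $\{y\in\K:\PP\models\psi(y)\}$ is $\emptyset$-definable in $\K$.
\end{lem}

\begin{proof}
We argue by induction, and only $\exists x\,\psi(x,y)$ needs attention. By Lemma \ref{perturb} and compactness, there is a power $q$ of $p$ with the following property. Whenever $\psi(\PP,y)$ is non-empty, it has interior or contains an element of degree at most $q$ over $\F_p(y)$. For $y$ in $\K$, it then meets $\K^{1/q}$, by density in the first case. As Frobenius is an automorphism of $\PP$, the formula $\exists x\,\psi(x,y)$ is equivalent to $\exists x\in\K\ \psi(x,y^q)$.
\end{proof}

\begin{lem}\label{pullback}
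Let $C\subset\K$ and $C\subset D\subset\PP$ be small fields, with $\K/C$ and $D/C$ separable. Let $\mathcal B$ be a $p$-basis of $D$ over $C$, and suppose that $\K$ contains $|\mathcal B|$ elements which are $p$-independent over $C$. Then there is a $\PP$-elementary $C$-embedding $f\colon D\to\K$ with $\K/f(D)$ separable.

Consequently, a $\PP$-elementary isomorphism between small subfields over which $\K$ is separable is $\K$-elementary.
\end{lem}

\begin{proof}
Separability of $\K/f(D)$ means that $f(\mathcal B)$ is $p$-independent over $C$. By Lemma \ref{trace} and saturation, it suffices to handle one formula $\psi(d)$ over $C$ and one finite $\mathcal B_0\subset\mathcal B$.

Write $C(d,\mathcal B_0)=C(t,y)$, where $t\supset\mathcal B_0$ is a separating transcendence basis and $y$ is a simple root of a polynomial $g(t,Y)$ over $C$. Write $d=d(t,y)$. The formula ``$g(t,Y)$ has a simple root $y$ with $\psi(d(t,y))$'' holds on a non-empty open set, by Lemma \ref{perturb}. This open set contains a tuple $t'$ from $\K$ in which the part corresponding to $\mathcal B_0$ is $p$-independent over $C$. Indeed, $\K^p$ is dense in $\K'$, so we can use elements $s_i^p+\varepsilon^p\beta_i$, with the $\beta_i$ $p$-independent over $C$ and $\varepsilon\neq0$ close to $0$. The corresponding root lies in $\K'$ and is separable over $\K$, so it lies in $\K$.

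For the consequence, we show that these isomorphisms form a back-and-forth system. Let $C_1\to C$ be one of them and let $b\in\K$. Choose a small $D_1\supset C_1(b)$ with $\K/D_1$ separable. Move it to some $D\supset C$ by an automorphism of $\PP$ extending the given map, and apply the first part. Its hypothesis holds because the $p$-degrees of $\K/C$ and $\K/C_1$ are either equal and finite, or both large.
\end{proof}

\begin{prop}\label{imperfect}
If $\PP$ is NTP2, so is $\K$.
\end{prop}

\begin{proof}
Take a TP2-pattern for $\varphi$ in $\K$ with $\aleph_1$ mutually indiscernible rows $(b_{ij})_j$, and let $a$ realize the first column. Let $N$ be the model-theoretic algebraic closure of the array in $\K$. Then $\K/N$ is regular. Choose a countable $(A,M)\prec(\K,N)$ with $a\in A$. By elementarity, $A/M$ is regular, $A$ and $N$ are linearly disjoint over $M$, and a $p$-basis $\mathcal B$ of $A/M$ is $p$-independent over $N$ in $\K$.

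After discarding countably many rows, the rows are mutually indiscernible over $M$. Let $B_{ij}\subset N$ be the definable closure of $Mb_{ij}$, enumerated uniformly. The field $\K$ is separable over $B_{ij}$. By Lemma \ref{trace}, the rows $(B_{ij})_j$ are also mutually indiscernible over $M$ in $\PP$. By Fact \ref{burden}, there are $i$ and $A'\subset\PP$ such that $A'B_{ij}$ and $AB_{i0}$ have the same type in $\PP$ for all $j$.

A transcendence basis of $A'/M$ is algebraically independent over each $B_{ij}$. Move it infinitesimally, so that it becomes algebraically independent over $N$. The embeddings given by Lemma \ref{perturb} for the various $B_{ij}$ agree on $A'$, by uniqueness. So we may assume that $A'$ and $N$ are algebraically independent, hence linearly disjoint, over $M$. Then $A'N/N$ is separable, and the copy of $\mathcal B$ is a $p$-basis of it.

By Lemma \ref{pullback}, we may further assume that $A'\subset\K$ and that this copy is $p$-independent over $N$ in $\K$. Now $\K$ is separable over $AB_{i0}$ and over each $A'B_{ij}$. By Lemma \ref{pullback} again, these fields have the same type in $\K$. So the copy of $a$ in $A'$ satisfies all of row $i$, a contradiction.
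\end{proof}

\subsection{NTP2 henselian valued fields}

Let $\K$ be henselian of mixed characteristic, satisfying (i). We attach to it a $\emptyset$-definable coarsening $w$, to which Proposition \ref{compose} applies.

If $v_p$ is finitely ramified, take $w=v_p$. It is definable, because $\Delta_p=\{\gamma:r|\gamma|<v(p)\}$ for large $r$.

Otherwise, let $w$ correspond to the largest $p$-divisible convex subgroup of $\Gamma$. By Lemma \ref{infram} this subgroup contains $\Delta_0$, so $w$ has residue characteristic $0$. By the same lemma, $(\K w,v_p)$ is defectless, with $p$-divisible value group and perfect residue field. So $(\K w,\bar v)$ is as in Section \ref{perfect}.

\begin{proof}[Proof of Theorem \ref{main}]
Condition (ii) is obviously necessary, and (i) is necessary by Lemma \ref{lift}. Assume both. If $v$ is trivial, there is nothing to prove. If $\K$ is perfect of characteristic $p$, apply Proposition \ref{core}.

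Let $\K$ be imperfect. By Fact \ref{dense} it is dense in its perfect hull $\K'$, so by Proposition \ref{imperfect} it is enough to check (i) and (ii) for $\PP$. By saturation, the number of AS-extensions of a finite extension of $\K$ is bounded in terms of the degree. These bounds pass to $\K'$, which has the same Galois group, and then to $\PP$. This gives (i). A TP2-pattern on the residue field or value group of $\PP$ gives arbitrarily large finite patterns in $\K'$. Powers of Frobenius move these into $\K$, where Lemma \ref{trace} contradicts (ii).

In mixed characteristic, the interpretable valued field $(\K w,\bar v)$ inherits (i) and (ii). It is NTP2 by the case of characteristic $p$ or by Proposition \ref{core}. We conclude by Proposition \ref{compose}.
\end{proof}

\subsection{Transfer}

\begin{lem}\label{SE}
Let $\K$ be as in Section \ref{perfect}, and either tame or bounded. If $k$ is NTP2 as a pure field, then (ii) holds.
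\end{lem}

\begin{proof}
The jumps of the finite Galois extensions of $\K$ give countably many definable convex subgroups of $\Gamma$, and none in the tame case. Let $\Gamma^+$ be $\Gamma$ with predicates for them. It is NIP by \cite{GS} and Shelah's expansion theorem. We show that the structures induced on $k$ and $\Gamma$ are those of the pure field and of $\Gamma^+$, with parameters.

By saturation there is a retraction $\mathrm{ac}\colon\RV(\K)\to k^\times$. Let $R\prec\K$ be small with $\mathrm{ac}(\RV(R))\subset(Rv)^\times$; it can be chosen to contain any given small set. Let $\rho_k$ be an automorphism of $k$ over $Rv$, and $\rho_\Gamma$ one of $\Gamma^+$ over $vR$. By compactness, it is enough to show that they preserve types over $R$.

Through the splitting $\RV(\K)=k^\times\times\Gamma$, they define an automorphism of $\RV(\K)$ over $\RV(R)$. Since $k_U^\times$ is divisible, the splitting extends to $\RV(U)$, and so our automorphism extends to an automorphism $\rho$ of $\RV(U)$. Its restriction to $\RV(R^{\alg})$ is induced by an element of $\Gal(R^{\alg}/R)$, which lifts to $G$. So we may arrange that $\rho$ fixes $\RV(R^{\alg})$. It normalizes $G/P$, which is the group of automorphisms of $\RV(U)$ over $\RV(\K)$.

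If $\K$ is tame, then $P=1$; let $\theta$ be conjugation by $\rho$. Then $\theta(\sigma)$ and $\sigma$ agree on $\RV(R^{\alg})$, hence on $R^{\alg}$, as $R$ is tame.

If $\K$ is bounded, restriction identifies $G$ with $\Gal(R^{\alg}/R)$ and $P$ with its ramification group. An element of $G/P$ is then determined by its action on $\RV(R^{\alg})$, so $\rho$ commutes with $G/P$. Also $P_{\rho\p}=P_\p$, since $\rho$ fixes all jumps. Take $\theta=\mathrm{id}$.

In both cases $(\rho,\theta)$ is a symmetry, and the identity of $R^{\alg}$ is compatible with it. By Proposition \ref{types}, $\rho_k$ and $\rho_\Gamma$ preserve types over $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Conditions (a)--(d) are elementary. For (b), $v_p$ is definable. Condition (c) says that $v$ is defectless, $k$ is perfect and $[0,v(p)]\subset p\Gamma$. So we work in $\K$. Equicharacteristic $0$ is Chernikov's theorem \cite{Ch}, so let the residue characteristic be $p$.

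Condition (i) is clear in case (d). In cases (a)--(c), the AS-extensions of a finite extension of $k_p$ are unramified. They correspond to those of a finite extension of $k$, which are finite in number by Fact \ref{AS}. So (i) holds.

In mixed characteristic, Proposition \ref{compose} lets us replace $\K$ by $(\K w,\bar v)$, which is trivially valued, separably tame or bounded. The trivially valued case is clear. If the field is imperfect, Fact \ref{dense} and Proposition \ref{imperfect} let us replace it by $\PP$. This is tame or bounded, and its residue field is elementarily equivalent to $k$. We conclude by Lemma \ref{SE} and Proposition \ref{core}.

For the converse, NTP2 gives (i). By Fact \ref{dense}, $(k_p,\bar v)$ is trivial or has $p$-divisible value group and perfect residue field. Together with the assumption on the defect, this gives (a) or (b) or, using Lemma \ref{infram}, (c).
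\end{proof}

\subsection{Fields with defect}

For an ordered abelian group $\Delta$, let $F_\Delta$ be the henselization of the field $\F_p^{\alg}(t^\gamma:\gamma\in\Delta)$ of rational functions in the monomials $t^\gamma$. For $\gamma>0$ we have $t^{-\gamma}\notin\wp(F_\Delta)$. To see this, we may assume that $\Delta$ is finitely generated. Write $\gamma=p^r\gamma'$ with $\gamma'\notin p\Delta$. Then $t^{-\gamma}\equiv t^{-\gamma'}$ modulo $\wp(F_\Delta)$, whereas negative values of elements of $\wp(F_\Delta)$ are divisible by $p$.

\begin{proof}[Proof of Theorem \ref{examples}]
1. Let $K$ be an algebraic extension of $F_\Q$ which is maximal subject to $t^{-1}\notin\wp(K)$. Its absolute Galois group is procyclic, so $K$ is bounded. Its residue field is $\F_p^{\alg}$, so it is NTP2 by Theorem \ref{transfer}(d). Its value group is $\Q$, so the extension given by $\wp(y)=t^{-1}$ is immediate and has defect $p$.

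2. Let $\Delta$ be an ordered group isomorphic to $\bigoplus_\omega\Z[1/p]$. The maximal tame extension of $F_\Delta$ is $F_1=F_{\Q\Delta}$. Its Galois group $H$ over $F_\Delta$ has order prime to $p$. For $s\in\Delta/2\Delta$, choose a positive representative $\gamma_s$, and let $\chi_s\colon H\to\{\pm1\}$ give the action on $t^{\gamma_s/2}$.

Fix a set $S$ of non-zero classes. Let $F_2$ be generated over $F_1$ by the roots of $\wp(y)=t^{-\gamma_s/2}$, $s\in S$. The classes of these elements in $F_1/\wp(F_1)$ are non-zero eigenvectors for distinct characters. So $\Gal(F_2/F_1)$ is the $H$-module $V=\prod_{s\in S}\F_p(\chi_s)$.

Let $G$ be a minimal closed subgroup of the absolute Galois group of $F_\Delta$ mapping onto $\Gal(F_2/F_\Delta)$, and let $K$ be its fixed field. It is perfect, with residue field $\F_p^{\alg}$ and value group $\Delta$. The kernel $W$ of $G\to H$ is pro-$p$. Its Frattini quotient $\bar W$ is a semisimple $H$-module mapping onto $V$, and the extension of $H$ by $\bar W$ splits. By minimality, $\bar W=V$.

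So, for a simple $\F_p[G]$-module $M$, the group $H^1(G,M)=\Hom_H(V,M)$ has dimension $1$ if $M\cong\F_p(\chi_s)$ with $s\in S$, and vanishes otherwise. By Shapiro's lemma, an extension $L/K$ of degree $d$ satisfies $\dim L/\wp(L)\leq d$. Thus (i) holds in all elementary extensions of $K$. For the same reason, $K(\sqrt x)$ has an AS-extension iff $v(x)+2\Delta\in S$. So $S$ is definable.

It remains to choose $S$. Take linearly independent classes $f_{ij}$ and $e_g$, where $i,j<\omega$ and $g$ runs through the finite partial functions from $\omega$ to $\omega$. Put $S=\{e_g+f_{ij}:g(i)=j\}$. The formulas $\xi+f_{ij}\in S$ have consistent paths, whose finite parts are realized by the $e_g$. Suppose that $\xi+f_{ij}$ and $\xi+f_{ij'}$ both lie in $S$, with $j\neq j'$. By independence, they involve the same $e_g$, and $g(i)$ equals both $j$ and $j'$. So the rows are $2$-inconsistent, and $(K,v)$ has TP2.
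\end{proof}

\end{document}
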